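# Geometric ergodicity of Langevin dynamics with tame singular potentials: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooke, Herzog, Mattingly, McKinley and Schmidler proved geometric ergodicity of Langevin dynamics for a one-dimensional Lennard-Jones-like potential. Later extensions require the Hessian to be small compared with the squared force, or use the structure of particular pair interactions. We remove these requirements for *tame* potentials in every dimension. This class contains all proper $C^2$ semialgebraic potentials and also allows real powers and logarithmic singularities. For tame potentials the dynamics converges exponentially if and only if the potential grows at least linearly. Under superlinear growth we obtain the estimate of Cooke et al. in their norms. The main tool is a new selection theorem for vector fields with a one-sided derivative bound.

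## 1. Introduction

### 1.1 Setting

A *potential* is a function $U\in C^2(\mathcal O)$, on a connected open set $\mathcal O\subset\mathbb R^n$, whose sublevel sets $K_E=\{q\in\mathcal O:U(q)\le E\}$ are compact. Adding a constant, we assume $U\ge1$. For $\gamma,T>0$, let $z_t=(q_t,p_t)$ solve

$$dq_t=p_t\,dt,\qquad dp_t=-\nabla U(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma T}\,dB_t. \tag{1}$$

The generator is $\mathcal L=\mathcal H+\gamma(T\Delta_p-p\cdot\nabla_p)$, where $\mathcal H=p\cdot\nabla_q-\nabla U\cdot\nabla_p$. The energy $H=|p|^2/2+U$ satisfies $\mathcal LH=\gamma(nT-|p|^2)$, so solutions are global. Let $P_t$ be the semigroup. If $Z=\int e^{-H/T}<\infty$, let $\mu=Z^{-1}e^{-H/T}dq\,dp$.

For a weight $W\ge1$, put $\|\nu\|_W=\int W\,d|\nu|$. We say that $(\mathrm E_W)$ holds if $Z<\infty$, $\mu(W)<\infty$, and there are $C,\lambda>0$ with

$$\|\nu_1P_t-\nu_2P_t\|_W\le Ce^{-\lambda t}\|\nu_1-\nu_2\|_W$$

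for all $t\geq 0$ and all probability measures $\nu_1,\nu_2$ that integrate $W$.

### 1.2 Previous results

Cooke et al. [CHMMS] proved $(\mathrm E_W)$ for $W=e^{cH}$ and every $c\in(0,1/T)$ when $\mathcal O=(0,\infty)$ and

$$U(q)=\sum_{j=1}^l a_jq^{\alpha_j},\qquad a_1,a_l>0,\quad \alpha_1>\dots>\alpha_l,\quad \alpha_1>2,\quad\alpha_l<0.$$

Herzog and Mattingly [HM] treated every dimension, with weights $e^{cH(1+o(1))}$, for smooth potentials satisfying

$$|\nabla U|\to\infty\quad\text{and}\quad \|\nabla^2U\|/|\nabla U|^2\to0\qquad\text{as }U\to\infty. \tag{2}$$

Logarithmic singularities violate (2). Lu and Mattingly [LM] treated confined Coulomb gases, including the logarithmic case, using their pair structure. See [DNT] for recent extensions to multiplicative noise.

Under conditions of type (2), quantitative $H^1$ and $L^2$ estimates were obtained in [BGH, CHSG]. The $L^2$ theory has since been extended to further singular drifts [CGP]. For nonsingular potentials, the usual hypotheses are coercivity of $q\cdot\nabla U$ or a variant [Wu, MSH], or a Poincaré inequality together with $\|\nabla^2U\|\le C(1+|\nabla U|)$ [V] or $\nabla^2U\ge-C$ [FLL].

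### 1.3 New results

We use o-minimal structures on the real field [DM]. The basic example consists of the semialgebraic sets. There is also an o-minimal structure defining every function built from polynomials, real powers, $\exp$ and $\log$ by finitely many algebraic operations, compositions and case distinctions.

**Definition.** A potential is *tame* if

* **(T1)** it is definable in some o-minimal structure, and
* **(T2)** $\|\nabla^2U\|\le e^{kU}$ for some constant $k$.

Condition (T2) is automatic in a polynomially bounded structure, because $E\mapsto\max_{K_E}\|\nabla^2U\|$ is definable. Hence every semialgebraic potential is tame, and so is every potential built from semialgebraic functions and real powers [Mi].

We say that $U$ has *at least linear growth* if $|q|\le C_0U(q)$ for some $C_0$. It is *superlinear* if for every $\varepsilon>0$ there is $C_\varepsilon$ with $|q|\le\varepsilon U(q)+C_\varepsilon$. Both conditions hold when $\mathcal O$ is bounded.

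**Theorem 1.** *Let $U$ be tame, with $n\geq1$ and $\gamma,T>0$ arbitrary.*

**(A)** *The following are equivalent.*

1. *$U$ has at least linear growth.*
2. *$(\mathrm E_W)$ holds for $W=\exp\big(c\sqrt{H^2+\gamma^2(nT+1)|q|^2}\,\big)$ and all small $c>0$.*
3. *$Z<\infty$, and there are $C,\lambda>0$ with $\|P_tf-\mu(f)\|_{L^2(\mu)}\le Ce^{-\lambda t}\|f\|_{L^2(\mu)}$ for all $f$ and $t$.*
4. *$Z<\infty$, and $\nu P_t\to\mu$ exponentially fast in total variation for some compactly supported initial law $\nu$.*

**(B)** *If $U$ is superlinear, then $(\mathrm E_W)$ holds for $W=e^{cH}$ and every $c\in(0,1/T)$.*

**(C)** *$U$ is superlinear if and only if $Z<\infty$ and $P_t$ is compact on $L^2(\mu)$ for all $t>0$.*

Part (B) contains the main theorem of [CHMMS]. To my knowledge, Theorem 1 is new even for polynomials in two variables.

The proof passes through the following condition.

> **(V)** For every $\varepsilon>0$ and all sufficiently large $E$, there is a $C^1$ vector field $X_E$ on a neighbourhood of $K_E$ such that, on $K_E$,
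> $$X_E\cdot\nabla U\ge U-\varepsilon E,\qquad |X_E-q|\le\varepsilon E,\qquad v\cdot DX_E\,v\le\varepsilon E|v|^2\quad(v\in\mathbb R^n).$$

**Theorem 2.** *Every tame potential of at least linear growth satisfies* (V).

**Theorem 3.** *Let $U$ be any potential of at least linear growth satisfying* (V). *Then statements 2 and 3 of Theorem 1(A) hold. If $U$ is superlinear, then the conclusion of* (B) *holds and $P_t$ is compact on $L^2(\mu)$ for $t>0$.*

Section 7 checks that the potentials of [HM], and the $C^2$ potentials of [LM], satisfy (V) whether or not they are definable. So Theorem 3 recovers geometric ergodicity for both classes, with the exact weight $e^{cH}$. Section 7 also shows that (T1) cannot be dropped from Theorem 1.

**Examples.**

* *Curved valleys.* For positive integers $k,l$, the potential $1+x^{2k}+(y-x^l)^2$ gives exponential convergence exactly when $l\le2k$. The Rosenbrock case $(k,l)=(1,2)$ lies on the threshold. For $(k,l)=(2,3)$, part (B) applies although the standard hypotheses fail. Along $y=x^3+2x/3$ we have $|\nabla U|=4|x|/3$ and $\partial_x^2U\sim18x^4$. Along $y=2x^3$ we have $q\cdot\nabla U\to-\infty$. The Hessian is also unbounded below.
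* *Arbitrary algebraic walls.* Let $g$ be a polynomial and $\mathcal O$ a bounded component of $\{g>0\}$. Part (B) applies to $g^{-\beta}$ and $-\beta\log g$ for every $\beta>0$, whatever cusps or other singularities $\partial\mathcal O$ has.
* *Molecular models.* Suppose a potential is a finite sum of terms that are definable in one structure, are bounded below, and each satisfy (T2) after adding a constant. Then it is tame. This covers combinations of Lennard-Jones terms, repulsive Riesz terms, logarithmic FENE bonds and polynomial confinement. Cancellations between forces need not be analysed.

Our constants are not explicit. We claim no improvement of the quantitative dependence on $n$ or $\gamma$ in [BGH, CHSG, FLL].

**Method and credit.** Correcting the energy by a term $p\cdot X(q)$ is classical [Wu, MSH, HM, LM]. Vector fields with a one-sided derivative bound also appear in Palamodov's work on unstable equilibria [P], whose results we do not use. The new point is the construction of $X$. We first construct it on any fixed number of points, by differentiating definable curves with respect to $E$. We then pass to all of $K_E$ using the Fefferman–Shvartsman finiteness principle. The auxiliary convex sets in that passage follow the approach to Whitney's extension problem in [F, FS].

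## 2. A one-sided selection theorem

In this section $C$ depends only on $n$, and $O(t)$ denotes a vector or matrix of norm at most $Ct$. We write $\mathbb B$ for the closed unit ball and $B(x,r)$ for open balls. A *selection* of a set-valued map $G$ is a map $g$ with $g(x)\in G(x)$ for all $x$.

**Finiteness principle** [FS, Theorem 1.1]. *There is $c_n\ge1$ with the following property. Let $G$ map a metric space into the nonempty compact convex subsets of $\mathbb R^n$. If the restriction of $G$ to every set of at most $2^n$ points has a $1$-Lipschitz selection, then $G$ has a $c_n$-Lipschitz selection.*

Fix the following data:

* a compact set $K\subset\mathbb R^n$;
* compact convex sets $F(x),\sigma_0(x)\subset\mathbb R^n$ for $x\in K$, with $\sigma_0(x)=-\sigma_0(x)$, $F(x)-F(x)\subset2\sigma_0(x)$, and $\rho\mathbb B\subset\sigma_0(x)$ for some $\rho>0$ independent of $x$;
* a function $\ell:(0,\infty)\to(-\infty,0]$ with $|\ell(r)-\ell(s)|\le|\log(r/s)|$.

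Put $\Lambda(h)=\ell(|h|)h$ and $\Lambda(0)=0$. A *twisted selection* on $S\subset K$ is a selection $v$ of $F|_S$ such that

$$|v(x)-v(y)-\Lambda(x-y)|\le|x-y|\qquad(x,y\in S).$$

**Proposition 4.** *Let $m=(n+1)(2^n+1)+1$. Suppose that every subset of $K$ with at most $m$ points has a twisted selection. Then there is a smooth vector field $X$ near $K$ such that*

$$X(x)\in F(x)+C\sigma_0(x),\qquad v\cdot DX(x)v\le C|v|^2\qquad(x\in K,\ v\in\mathbb R^n).$$

The essential feature is that $C$ does not depend on $\sup|\ell|$. We first record a standard Whitney patching lemma.

**Lemma 5.** *Let $r:K\to(0,\infty)$ be $\frac1{100}$-Lipschitz. Let $L_x:\mathbb R^n\to\mathbb R^n$, $x\in K$, be affine maps such that $|L_y-L_x|\le Mr(x)$ on $B(x,r(x))$ whenever $|y-x|\le10r(x)$. Then there is a smooth map $u$ on $\bigcup_{x\in K}B(x,r(x))$ such that, for every $x\in K$,*

$$|u(x)-L_x(x)|\le Mr(x),\qquad \|Du-DL_x\|\le CM\ \text{ on }B(x,r(x)).$$

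*Proof.* Choose a maximal family $x_j\in K$ for which the balls $B(x_j,r_j/2)$ are disjoint, where $r_j=r(x_j)$. The family is finite.

If $B(x_j,4r_j)$ meets $B(x,r(x))$, the Lipschitz bound gives $0.9\le r_j/r(x)\le1.1$ and $|x_j-x|\le10r(x)$. By volume comparison, there are at most $C$ such indices $j$. By maximality, $B(x,r(x))\subset B(x_j,3r_j)$ for some $j$.

Take rescaled bump functions equal to $1$ on $B(x_j,3r_j)$ and supported in $B(x_j,4r_j)$, and divide them by their sum. This gives a partition of unity $\phi_j$ with $|\nabla\phi_j|\le C/r(x)$ on $B(x,r(x))$. Put $u=\sum_j\phi_jL_{x_j}$. Both estimates follow from $u-L_x=\sum_j\phi_j(L_{x_j}-L_x)$, since the hypothesis also gives $\|DL_{x_j}-DL_x\|\le M$ for the relevant $j$. ∎

*Proof of Proposition 4.*

**Step 1: admissible errors.** Let $\sigma(x)$ be the set of values at $x$ of all $1$-Lipschitz selections of $\sigma_0$ on $K$. It is convex and symmetric, and it is compact by Arzelà–Ascoli. By definition,

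$$\rho\mathbb B\subset\sigma(x)\subset\sigma_0(x),\qquad \sigma(y)\subset\sigma(x)+|x-y|\mathbb B. \tag{3}$$

**Step 2: a selection that is consistent modulo $\sigma$.** For $\#S\le2^n+1$, let $\Gamma(x,S)$ be the set of values at $x$ of twisted selections on $S\cup\{x\}$. These sets are compact and convex. For fixed $x$, any $n+1$ of them intersect, by the choice of $m$. Helly's theorem gives a point $\xi(x)\in\bigcap_S\Gamma(x,S)\subset F(x)$. We claim that

$$w:=\xi(x)-\xi(y)-\Lambda(x-y)\in2c_n\sigma(x)+|x-y|\mathbb B\qquad(x,y\in K). \tag{4}$$

Fix $x,y$. Put $G(z)=\sigma_0(z)$ for $z\ne x$, and

$$G(x)=\sigma_0(x)\cap\big(\tfrac12w+\tfrac12|x-y|\mathbb B\big).$$

Let $\#S\le2^n$. Choose a twisted selection $v$ on $S\cup\{x\}$ with $v(x)=\xi(x)$, and a twisted selection $v'$ on $S\cup\{x,y\}$ with $v'(y)=\xi(y)$. On $S\cup\{x\}$, the map $(v-v')/2$ is a selection of $\sigma_0$. It is $1$-Lipschitz, because the terms $\Lambda$ cancel. Moreover,

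$$|v(x)-v'(x)-w|=|v'(x)-v'(y)-\Lambda(x-y)|\le|x-y|.$$

So $(v-v')/2$ is a selection of $G$ on $S\cup\{x\}$. In particular, $G(x)\ne\emptyset$.

The finiteness principle now gives a $c_n$-Lipschitz selection $g$ of $G$ on $K$. Since $g/c_n$ is a $1$-Lipschitz selection of $\sigma_0$, we have $g(x)\in c_n\sigma(x)$. Together with $|2g(x)-w|\le|x-y|$, this proves (4).

**Step 3: the axes of $\sigma$.** For $1\le k\le n$, define

$$d_k(x)=\inf_{\dim V=k-1}\ \max_{v\in\sigma(x)}\operatorname{dist}(v,V),$$

where $V$ ranges over linear subspaces. By (3), each $d_k$ is $1$-Lipschitz, and $d_1\ge\dots\ge d_n\ge\rho$.

John's theorem gives a centred ellipsoid $\mathcal E(x)$ with $\mathcal E(x)\subset\sigma(x)\subset\sqrt n\,\mathcal E(x)$. Choose orthonormal axes $e_1(x),\dots,e_n(x)$ with semiaxes $a_1\ge\dots\ge a_n$. Then $a_k\le d_k\le\sqrt n\,a_k$.

Let $\Pi_k(x)$ be the orthogonal projection onto the span of $e_k(x),\dots,e_n(x)$, so that $\Pi_1=I$. No continuity of $\Pi_k$ is needed. At each point,

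$$\Pi_k\sigma\subset Cd_k\mathbb B,\qquad (I-\Pi_k)(\sigma+d_{k-1}\mathbb B)\subset C\sigma, \tag{5}$$

the second inclusion being for $k\ge2$.

If $k\ge2$ and $|x-y|\le d_k(x)/2$, then

$$\|\Pi_k(x)-\Pi_k(y)\|\le C\,d_k(x)/d_{k-1}(x). \tag{6}$$

Indeed, $d_j(x)$ and $d_j(y)$ agree within a factor $2$ for $j\le k$. By (5) and (3),

$$d_{k-1}(y)(I-\Pi_k(y))\mathbb B\subset C\sigma(x)+Cd_k(x)\mathbb B.$$

Applying $\Pi_k(x)$ bounds $\|\Pi_k(x)(I-\Pi_k(y))\|$ by the right side of (6). The same holds with $x,y$ exchanged. Now use $\Pi-\Pi'=\Pi(I-\Pi')-\big(\Pi'(I-\Pi)\big)^{\mathsf T}$.

**Step 4: smoothing at one scale at a time.** Define

$$\beta_1=\ell(d_1),\qquad \beta_k=\ell(d_k)-\ell(d_{k-1})\ \ (k\ge2),\qquad A_k=\sum_{j\le k}\beta_j\Pi_j,\qquad A_0=0.$$

Then $A_ke_j=\ell(d_{\min(j,k)})e_j$. So $A_k$ is symmetric and nonpositive, and

$$\Pi_k\big(\ell(d_k)I-A_{k-1}\big)=\beta_k\Pi_k. \tag{7}$$

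Let $r_k=100^{-k}d_k$. Starting from $X_0=0$, we construct smooth fields $X_k$ on $\bigcup_{x\in K}B(x,r_k(x))$ such that, for all $x\in K$:

* **(a$_k$)** $\xi(x)-X_k(x)\in C\sigma(x)+Cd_k(x)\mathbb B$;
* **(b$_k$)** $DX_k=A_k(x)+O(1)$ on $B(x,r_k(x))$.

There are only $n$ steps, so the constants may increase at each one.

Suppose $X_{k-1}$ is constructed. Write $w=\xi-X_{k-1}$ on $K$, $\Pi=\Pi_k$ and $\beta=\beta_k$. Define

$$L_x(z)=\Pi(x)w(x)+\beta(x)\Pi(x)(z-x).$$

We check the hypothesis of Lemma 5 with $r=r_k$. Let $x,y\in K$ and $h=y-x$, with $|h|\le10r_k(x)$. Put $d=d_k(x)$.

First, $|\Lambda(h)-\ell(d)h|\le|h|\log(d/|h|)\le d$. Also,

$$X_{k-1}(y)-X_{k-1}(x)=A_{k-1}(x)h+O(d).$$

This is trivial for $k=1$. For $k\ge2$ it follows from (b$_{k-1}$), since $10r_k<r_{k-1}$. Hence (4), (5) and (7) give

$$\Pi(x)\big(w(y)-w(x)\big)=\beta(x)\Pi(x)h+O(d). \tag{8}$$

Next we show that

$$\big(\Pi(y)-\Pi(x)\big)w(y)=O(d),\qquad \beta(y)\Pi(y)-\beta(x)\Pi(x)=O(1). \tag{9}$$

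We have $|\beta(y)-\beta(x)|\le2\log2$. This settles the case $k=1$, where $\Pi=I$.

For $k\ge2$, put $D=d_{k-1}(x)$. By (a$_{k-1}$), we can write $w(y)=s+s'$ with $s\in C\sigma(y)$ and $|s'|\le CD$. By (3) and (5), both $\Pi(y)s$ and $\Pi(x)s$ are $O(d)$. By (6), $(\Pi(y)-\Pi(x))s'=O(d)$. This proves the first estimate in (9). The second follows from

$$|\beta(x)|\,\|\Pi(y)-\Pi(x)\|\le C\,\frac dD\log\frac Dd\le C.$$

For $z\in B(x,r_k(x))$, estimates (8) and (9) yield

$$\begin{aligned}L_y(z)-L_x(z)={}&\Pi(y)w(y)-\Pi(x)w(x)-\beta(x)\Pi(x)h\\&+\big(\beta(y)\Pi(y)-\beta(x)\Pi(x)\big)(z-y)=O(d).\end{aligned}$$

So Lemma 5 applies with $M\le C$. Let $u$ be the resulting map and put $X_k=X_{k-1}+u$.

On $B(x,r_k(x))$ we have $Du=\beta(x)\Pi(x)+O(1)$, which gives (b$_k$). Also

$$\xi(x)-X_k(x)=(I-\Pi(x))w(x)+O(d_k(x)).$$

The first term vanishes if $k=1$. Otherwise it lies in $C\sigma(x)$, by (a$_{k-1}$) and (5). This gives (a$_k$).

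Finally, take $X=X_n$. The conclusion follows from $d_n\mathbb B\subset C\sigma\subset C\sigma_0$ and $A_n\le0$. ∎

## 3. Proof of Theorem 2

We use the following standard facts about o-minimal structures [DM].

* Sets described by first-order formulas in definable data are definable. A definable subset of $\mathbb R$ is a finite union of points and intervals.
* A definable family of nonempty sets has a definable selection.
* A definable real function on a half-line has a limit in $[-\infty,\infty]$ at $+\infty$. It is eventually $C^1$, with definable derivative.

Adjoining $\exp$ to an o-minimal structure preserves o-minimality [S], so we may assume that $\log$ is definable. The third fact and l'Hôpital's rule give:

$$\text{if $f$ is definable and $f(E)=O(E)$, then $f'(E)$ and $f(E)/E$ have the same finite limit.} \tag{10}$$

**Lemma 6.** *Under* (T2) *there is $\kappa\ge1$ such that, for all $E\ge1$,*

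$$|\nabla U|,\ \|\nabla^2U\|\le e^{\kappa E}\ \text{ on }K_{E+1},\qquad B(x,e^{-\kappa E})\subset K_{E+1}\ \text{ for }x\in K_E.$$

*Proof.* Let $x\in K_E$, $g=|\nabla U(x)|>0$ and $M=e^{kE}$. Along $x-t\nabla U(x)/g$, the derivative of $U$ is at most $-g+Mt$ as long as the segment stays in $K_E$. So the segment stays in $K_E$ for $t\le g/M$, and $U$ drops by at least $g^2/(2M)$. Therefore $g^2\le2Ee^{kE}$.

Applying this at level $E+1$ gives the first assertion for large $\kappa$. The second follows by integrating the gradient bound along segments. ∎

From now on in this section, $U$ is tame and $|q|\le C_0U$. Put

$$\ell_E(r)=\min\big\{0,\max\{-2\kappa,\ E^{-1}\log r\}\big\},\qquad \ell_E(0)=-2\kappa.$$

**Lemma 7.** *Fix $m\in\mathbb N$ and $\varepsilon>0$. For all large $E$ and all $x_1,\dots,x_m\in K_E$, there are $v_1,\dots,v_m\in\mathbb R^n$ such that*

$$|v_i\cdot\nabla U(x_i)-U(x_i)/E|\le\varepsilon,\qquad |v_i-x_i/E|\le\varepsilon, \tag{11}$$

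$$|v_i-v_j-\ell_E(|x_i-x_j|)(x_i-x_j)|\le\varepsilon|x_i-x_j|. \tag{12}$$

*Proof.* The set of $E$ for which the assertion fails is definable. Suppose it is unbounded. Then it contains a half-line, on which we can choose definable curves $x_i(E)\in K_E$ for which no suitable vectors $v_i$ exist. All limits below are as $E\to\infty$.

Both $x_i$ and $U(x_i)$ are $O(E)$. By (10), $x_i'$ is bounded and

$$x_i'-x_i/E\to0,\qquad x_i'\cdot\nabla U(x_i)-U(x_i)/E\to0. \tag{13}$$

Let $r_{ij}=|x_i-x_j|$ and $\lambda_{ij}=\lim E^{-1}\log r_{ij}\in[-\infty,0]$. We set $\lambda_{ij}=-\infty$ if the two curves eventually coincide.

Suppose $\lambda_{ij}$ is finite. Then (10) gives $(\log r_{ij})'\to\lambda_{ij}$. The unit vector $(x_i-x_j)/r_{ij}$ is bounded, so its derivative tends to $0$, again by (10). Thus

$$x_i'-x_j'=\lambda_{ij}(x_i-x_j)+o(r_{ij}). \tag{14}$$

Write $i\sim j$ if $\lambda_{ij}<-2\kappa$. By the triangle inequality this is an equivalence relation. Choose a representative in each class, write $i^*$ for the representative of $i$, and set

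$$v_i=x_{i^*}'-2\kappa(x_i-x_{i^*}).$$

For large $E$ we have $|x_i-x_{i^*}|\le e^{-2\kappa E}$. By Lemma 6, the differences

$$v_i\cdot\nabla U(x_i)-x_{i^*}'\cdot\nabla U(x_{i^*})\qquad\text{and}\qquad U(x_i)-U(x_{i^*})$$

are $O(e^{-\kappa E})$. So (13) gives (11) for large $E$.

If $i\sim j$, then eventually $\ell_E(r_{ij})=-2\kappa$, and the left side of (12) vanishes.

If $i\not\sim j$, then $r_{ii^*}+r_{jj^*}=o(r_{ij})$. Hence $\lambda_{i^*j^*}=\lambda_{ij}\in[-2\kappa,0]$, and $\ell_E(r_{ij})\to\lambda_{ij}$. Applying (14) to $i^*,j^*$ shows that the left side of (12) is $o(r_{ij})$.

So (11) and (12) hold for large $E$, contradicting the choice of the curves. ∎

*Proof of Theorem 2.* Fix $\varepsilon>0$ and take $m$ as in Proposition 4. Let $E\ge1/\varepsilon$ be large enough for Lemma 7. Use the data $K=K_E$, $\ell=\ell_E/\varepsilon$ and

$$\sigma_0(x)=\{v:|v\cdot\nabla U(x)|\le1,\ |v|\le1\},$$

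$$F(x)=\Big\{v:\Big|v\cdot\nabla U(x)-\frac{U(x)}{\varepsilon E}\Big|\le1,\ \Big|v-\frac x{\varepsilon E}\Big|\le1\Big\}.$$

These data satisfy the assumptions of Section 2, and the vectors $v_i/\varepsilon$ from Lemma 7 are twisted selections. Let $X$ be given by Proposition 4 and put $X_E=\varepsilon EX$. On $K_E$,

$$|X_E\cdot\nabla U-U|\le C\varepsilon E,\qquad |X_E-q|\le C\varepsilon E,\qquad v\cdot DX_Ev\le C\varepsilon E|v|^2.$$

Since $C$ depends only on $n$ and $\varepsilon$ is arbitrary, (V) follows. ∎

## 4. Lyapunov functions

In Sections 4 and 5, $U$ is any potential satisfying (V) and $|q|\le C_0U$. In particular $Z<\infty$.

**Proposition 8.** *In each of the following two cases there are $\lambda,C'>0$ and a function $\widetilde W$ such that $\log(\widetilde W/W)$ is bounded and*

$$P_t\widetilde W\le e^{-\lambda t}\widetilde W+C'\qquad(t\ge0). \tag{15}$$

(a) *$W$ is the weight in statement 2 of Theorem 1(A), and $c$ is small.*

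(b) *$U$ is superlinear and $W=e^{cH}$ with $0<c<1/T$. In this case $\lambda$ may be prescribed arbitrarily, with $|\log(\widetilde W/W)|\le\pi/2$.*

*Proof.* Fix $b\ge0$ and $\varepsilon\in(0,1)$, and write $\langle p\rangle^2=1+|p|^2$. Constants $C$ do not depend on $\varepsilon$ or on the parameter $\eta$ introduced below.

**Gluing in the energy.** Choose $0\le\chi\in C_c^\infty((\frac14,1))$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}h)=1$ for $h>0$. For large $h$ and $U(q)\le h$, define

$$\bar X(q,h)=\sum_j\chi(2^{-j}h)X_{2^j}(q),\qquad \Phi(q,h)=\sqrt{h^2+b|q|^2},\qquad Y=\bar X/\Phi.$$

Only indices with $h<2^j<4h$ contribute. Moreover $h\le\Phi\le Ch$, $|\nabla_q\Phi|\le\sqrt b$ and $0\le\partial_h^2\Phi\le1/h$. With $g=q/\Phi$, condition (V) gives

$$Y\cdot\nabla U\ge U/\Phi-4\varepsilon,\qquad |Y-g|\le4\varepsilon,\qquad v\cdot D_qYv\le(4\varepsilon+C/h)|v|^2.$$

We also have $|g|\le C_0$ and $|\partial_h^iY|\le Ch^{-i}$ for $i=0,1,2$.

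From now on we evaluate at $h=H(q,p)$. Put $S=p\cdot Y$ and $\omega=H/\Phi\in[C^{-1},1]$. Since $\mathcal HH=0$,

$$\mathcal HS=p\cdot D_qYp-Y\cdot\nabla U,$$

where $D_q$ is taken at fixed $h$. Further,

$$\nabla_pS=Y+(p\cdot\partial_hY)p,\qquad \Delta_pS=(n+2)\,p\cdot\partial_hY+|p|^2\,p\cdot\partial_h^2Y.$$

Use $|p|^2\le2H$ and $U/\Phi=\omega-|p|^2/(2\Phi)$. For $H$ large, depending on $\varepsilon$, we obtain

$$\mathcal LS\le-\omega-\gamma g\cdot p+C\varepsilon\langle p\rangle^2,\qquad |S|+|\nabla_pS|\le C(|g|+\varepsilon)\langle p\rangle.$$

**Making the correction bounded.** For $\eta>0$, let $\psi_\eta=\theta(S)$ with $\theta(s)=\eta^{-1}\arctan(\eta s)$. Then $0<\theta'\le1$, $1-\theta'(s)\le\eta|s|$ and $|\theta''|\le\eta$. Since $\mathcal L\psi_\eta=\theta'\mathcal LS+\gamma T\theta''|\nabla_pS|^2$, for large $H$ we have

$$\begin{aligned}\mathcal L\psi_\eta&\le-\omega-\gamma g\cdot p+C\big(\varepsilon+\eta(|g|+\varepsilon)\big)\langle p\rangle^2,\\ |\nabla_p\psi_\eta|&\le C(|g|+\varepsilon)\langle p\rangle.\end{aligned} \tag{16}$$

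Multiplying by a smooth cutoff in $H$, we extend $\psi_\eta$ to the whole phase space. This preserves $|\psi_\eta|\le\pi/(2\eta)$ and the validity of (16) at large $H$.

**Case (a).** Take $b=\gamma^2(nT+1)$ and $\Psi=\Phi+(b/\gamma)\psi_\varepsilon$. A direct calculation gives

$$\mathcal L\Phi=b\,g\cdot p+\gamma\omega(nT-|p|^2)+\gamma T|p|^2\partial_h^2\Phi,\qquad \nabla_p\Phi=\omega p.$$

When we add (16), the terms $g\cdot p$ cancel. For large $H$,

$$\mathcal L\Psi\le-(\gamma\omega-C\varepsilon)\langle p\rangle^2,\qquad |\nabla_p\Psi|\le C\langle p\rangle.$$

Fix $\varepsilon$ small and put $\widetilde W=e^{c\Psi}$. Then

$$\mathcal L\widetilde W/\widetilde W=c\,\mathcal L\Psi+c^2\gamma T|\nabla_p\Psi|^2.$$

For every small $c>0$, this is at most some constant $-\lambda<0$ at large $H$.

**Case (b).** Take $b=0$, so that $\omega=1$. Superlinearity gives $|g|\le\varepsilon$ for large $H$. Given $\lambda>0$, let $M=c\gamma nT+\lambda+1$ and $\widetilde W=\exp(cH+M\psi_M)$. Note that $|M\psi_M|\le\pi/2$. By (16), at large $H$,

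$$\mathcal L\widetilde W/\widetilde W\le c\gamma nT-M-c\gamma(1-cT)|p|^2+C_M\,\varepsilon\langle p\rangle^2,$$

with $C_M$ independent of $\varepsilon$. For small $\varepsilon$, the right side is at most $-\lambda$.

**Conclusion.** Sublevel sets of $H$ are compact. So in both cases $\mathcal L\widetilde W\le-\lambda\widetilde W+\lambda C'$ everywhere, for some $C'$. The function $\widetilde W$ is $C^1$ in $q$ and $C^2$ in $p$, which suffices for Itô's formula. Localisation and Fatou's lemma give (15). ∎

## 5. Proof of Theorem 3

### 5.1 Compact sets are small

Let $\mathcal K\subset\mathcal O\times\mathbb R^n$ be compact. We show that for some $\alpha\in(0,1)$,

$$\int d\,|P_1(x,\cdot)-P_1(y,\cdot)|\le2-2\alpha\qquad(x,y\in\mathcal K). \tag{17}$$

Enlarge $\mathcal K$ so that its volume $|\mathcal K|$ is positive. Choose a connected open set $D\Subset\mathcal O$ containing its projection, and let $A$ be the event that $q_s\in D$ for all $s\le1$.

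Let $\mathbb P^0_x$ be the law of (1) with zero force. This process is Gaussian and $z_1$ is nondegenerate. Conditionally on $z_1=y$, the position path is a fixed centred Gaussian bridge plus a path depending linearly on $(x,y)$. By the Cameron–Martin theorem, its support contains every smooth path whose position and velocity equal $x$ at time $0$ and $y$ at time $1$.

Hence $\mathbb P_x^0(A\mid z_1=y)$ is positive on $\mathcal K\times\mathcal K$. It is lower semicontinuous by Fatou's lemma, so it has a positive lower bound there. Thus $\mathbb P_x^0(A,\ z_1\in G)\ge a|G|$ for some $a>0$, all $x\in\mathcal K$ and all Borel $G\subset\mathcal K$.

The force is bounded on $D$. Girsanov's theorem and the Cauchy–Schwarz inequality therefore give

$$a^2|G|^2\le\mathbb P_x^0(A,\ z_1\in G)^2\le C\,P_1(x,G).$$

For any Borel set, either it or its complement contains half the volume of $\mathcal K$. This proves (17).

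### 5.2 Weighted total variation

We use the Hairer–Mattingly form of Harris's argument [HaM]. Take $\widetilde W$ from Proposition 8. Put $\varrho=e^{-\lambda}$, $R=4C'/(1-\varrho)$ and $s=\widetilde W(x)+\widetilde W(y)$. Let $\alpha$ be given by (17) for the compact set $\{\widetilde W\le R\}$, and put $\delta=\alpha/(2C')$. Then

$$\|P_1(x,\cdot)-P_1(y,\cdot)\|_{1+\delta\widetilde W}\le2-2\alpha\mathbf 1_{s\le R}+\delta(\varrho s+2C').$$

The right side is at most $2-\alpha+\delta\varrho s$ if $s\le R$, and at most $2+\delta(1+\varrho)s/2$ if $s>R$. So it is at most $\bar\varrho(2+\delta s)$ for a fixed $\bar\varrho<1$.

Integrate in $x$ and $y$ against the positive and negative parts of $\nu_1-\nu_2$. This shows that $P_1$ contracts the norm $\|\cdot\|_{1+\delta\widetilde W}$ on measures of mass zero. That norm is equivalent to $\|\cdot\|_W$, and (15) handles noninteger times.

Finally, $|q|\le C_0U$ gives $\mu(W)<\infty$ in case (b), and in case (a) for small $c$. This proves $(\mathrm E_W)$ in both cases.

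### 5.3 Decay in $L^2$

Write $\bar x=(q,-p)$ for $x=(q,p)$. We use the standard fact that $\mu$ is invariant and that $\mu(dx)P_t(x,dy)$ is invariant under $(x,y)\mapsto(\bar y,\bar x)$; see [LRS, §2.2]. This holds for the Hamiltonian flow and the Ornstein–Uhlenbeck part separately. It therefore holds for their symmetric splitting, which converges in law to the nonexplosive process (1).

Assume $(\mathrm E_W)$ for a weight that is even in $p$. Then $\|P_t(x,\cdot)-\mu\|_W\le Ce^{-\lambda t}W(x)$. The signed measure $\pi(dx,dy)=\mu(dx)\big(P_t(x,dy)-\mu(dy)\big)$ has the symmetry above, so

$$\begin{aligned}\Big|\int\varphi(x)f(y)\,d\pi\Big|^2&\le\int\varphi(x)^2\frac{W(y)}{W(x)}\,d|\pi|\ \int f(y)^2\frac{W(x)}{W(y)}\,d|\pi|\\&\le C^2e^{-2\lambda t}\|\varphi\|_{L^2(\mu)}^2\|f\|_{L^2(\mu)}^2.\end{aligned}$$

Hence statement 2 of Theorem 1(A) implies statement 3.

### 5.4 Compactness

Let $U$ be superlinear, $t>0$ and $W=e^{H/(2T)}$. Proposition 8(b) gives $P_tW\le e^{\pi-\lambda t}W+C_\lambda$ for every $\lambda$. So $\delta_R=\sup_{H>R}P_tW/W$ is finite and tends to $0$ as $R\to\infty$.

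By Cauchy–Schwarz, $|P_tf|^2\le P_tW\cdot P_t(f^2/W)$. The symmetry of Section 5.3 then gives

$$\int_{H>R}|P_tf|^2\,d\mu\le\delta_R\int W\,P_t(f^2/W)\,d\mu\le\delta_R\,\delta_0\|f\|_{L^2(\mu)}^2.$$

It remains to show that $\mathbf 1_{H\le R}P_t$ is compact. For $R'>R$, let $\tau$ be the exit time from $\{H<R'\}$, and put

$$Qf(x)=\mathbf 1_{H\le R}(x)\,\mathbb E_x[f(z_t);\,t<\tau].$$

Girsanov's theorem, Cauchy–Schwarz and the boundedness of the free Gaussian density give $\|Qf\|_\infty\le C\|f\|_{L^2(\mu)}$. So $Q$ is Hilbert–Schmidt. By Cauchy–Schwarz and $\mathcal LH\le\gamma nT$,

$$\|\mathbf 1_{H\le R}P_t-Q\|^2\le\sup_{H(x)\le R}\mathbb P_x(\tau\le t)\le\frac{R+\gamma nTt}{R'}.$$

Letting $R'\to\infty$ completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 1

Theorems 2 and 3 give the implication $1\Rightarrow2$, part (B), and the forward implication in (C). Section 5.3 gives $2\Rightarrow3$. For $3\Rightarrow4$, take $\nu$ with a bounded, compactly supported density with respect to $\mu$.

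For the two remaining implications, assume $Z<\infty$ and put $G_r=\{|q|>r\}$. Apply Lemma 6 at $x\in\mathcal O$ with $E=U(x)$. It gives a ball about $x$, of radius $e^{-\kappa U(x)}<1$, on which $U\le U(x)+1$. Hence there is $C_1$ such that

$$\mu(G_{|x|-1})\ge e^{-C_1U(x)}\qquad(x\in\mathcal O). \tag{18}$$

**$4\Rightarrow1$.** By Itô's formula,

$$\exp\Big(\frac{H(z_t)}{2T}+\frac\gamma{4T}\int_0^t|p_s|^2ds-\frac{\gamma nt}2\Big)$$

is a positive local martingale. If $|q_t-q_0|\ge vt$, then $\int_0^t|p_s|^2ds\ge v^2t$. So for a large fixed $v$, Markov's inequality gives $\mathbb P_\nu(|q_t-q_0|\ge vt)\le Ce^{-t}$.

Let $r_0$ bound $|q|$ on the support of $\nu$. Statement 4 now yields $\mu(G_{r_0+vt})\le Ce^{-t}+Ce^{-\lambda t}$ for all $t$. Thus $\mu(G_r)$ decays exponentially, and (18) gives at least linear growth.

**Compactness implies superlinearity.** Consider the stationary process. If $z_0\in G_{r+1}$, then either $z_t\in G_r$ or $\int_0^t|p_s|\mathbf 1_{G_r}(z_s)\,ds\ge1$. Position and momentum are independent under $\mu$, so

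$$\mu(G_{r+1})\le\big(\|\mathbf 1_{G_r}P_t\|_{L^2\to L^2}+t\sqrt{nT}\big)\,\mu(G_r).$$

If $P_t$ is compact, the operator norm tends to $0$ as $r\to\infty$. Since $t>0$ is arbitrary, $\mu(G_r)\le C_ae^{-ar}$ for every $a$. By (18), $a|x|\le C_1U(x)+C_a'$ for every $a$. So $U$ is superlinear. ∎

## 7. The earlier classes, and the role of definability

**Potentials satisfying (2).** Following $-\nabla U/|\nabla U|^2$ down to a fixed high level shows that $U$ is superlinear. Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Use the field from [HM],

$$X_E=E\,\zeta(U/R)\,\frac{\nabla U}{|\nabla U|^2}.$$

By (2), $|X_E|+\|DX_E\|\le\varepsilon E/2$ once $R$ is large. On $K_E$ we have $X_E\cdot\nabla U\ge U-2R$ and $\max|q|=o(E)$. So (V) holds.

**The Coulomb gases of [LM].** Here $U=\sum_iV(q_i)+N^{-1}\sum_{i<j}\phi(|q_i-q_j|)$ with $q_i\in\mathbb R^d$. The interaction is $\phi(r)=-\log r$ for $d=2$ and $\phi(r)=r^{2-d}$ for $d\ge3$. The assumptions include $V\ge c_1|x|^2-C$, $x\cdot\nabla V\ge c_2V-C$, and $|\nabla V|=o(V)$ at infinity. In particular, $U$ is superlinear.

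Following [LM], put

$$e_{ij}=\frac{q_i-q_j}{|q_i-q_j|},\qquad m_i=\sum_{j\ne i}e_{ij},\qquad X_i=Aq_i-m_i,\qquad A=3/c_2.$$

The field $m$ is the gradient of a convex function, so $DX\le AI$. Monotonicity of $x\mapsto x/|x|$ gives $(m_i-m_j)\cdot e_{ij}\ge2$. Since $|\phi'(r)|(2-Ar)\ge\phi(r)-C$ for all $r>0$, we get $X\cdot\nabla U\ge U-C$. Finally, $|X|\le A|q|+C$. So (V) holds with $X_E=X$.

**(T1) cannot be dropped.** The potential $U(q)=1+q^2(2+\sin q)$ on $\mathbb R$ is superlinear and satisfies (T2). Let $a_j=\pi/2+2\pi j$, and with $\zeta$ as above put

$$f_j=\mathbf 1_{[a_j,a_{j+1}]}(q)\,\big(1-\zeta(H-2a_j^2)\big).$$

At both ends of the interval $U\ge3a_j^2$, so $f_j\in C_c^\infty$ for large $j$. Near $q=a_j+\pi$ we have $U=(1+o(1))a_j^2$, whereas $\mathcal Lf_j$ is of polynomial size in $j$ and is supported in $\{H\ge2a_j^2\}$. Hence, in $L^2(\mu)$,

$$\|f_j\|^2\ge e^{-(1+o(1))a_j^2/T},\qquad \|\mathcal Lf_j\|^2\le e^{-(2+o(1))a_j^2/T}.$$

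Also $\mu(f_j)=o(\|f_j\|)$ and $\|P_tf_j-f_j\|\le t\|\mathcal Lf_j\|$. So exponential $L^2$ decay fails. By Section 5.3, $(\mathrm E_W)$ then fails for every weight even in $p$.
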